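\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dv}{\operatorname{div}}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}

\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mX}{\mathcal{X}}

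\title[GIT-thresholds for hypersurfaces via valuations]{A short valuative proof of the GIT-threshold theorem for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S\subset \bP^n$ be a hypersurface of degree $d$, with $n\geq 3$ and $d\geq n+1$. Gao and Zhou proved that GIT-stability of $S$ agrees with K-stability of $(\bP^n,cS)$ for $0<c<c_1$, where $c_1$ equals $\frac{n+1}{nd}$ for even $d$ and $\frac{n+1}{nd-(n+1)}$ for odd $d$. We deduce their theorem from one inequality, which bounds the $\beta$-invariant of any divisor over $\bP^n$ from below by a Hilbert--Mumford weight. The proof rests on the connectedness theorem and inversion of adjunction, and needs no moduli theory. It also covers $n=2$ and all even degrees.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

The ground field is $\bC$ throughout.

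\section{Introduction}

A hypersurface $S\subset \bP^n$ of degree $d$, possibly reducible or non-reduced, can be tested for stability in two ways: by GIT, or by the K-stability of the pair $(\bP^n,cS)$. The two tests agree when the rational number $c>0$ is small enough (\cite[Theorem 1.4]{ADL24}, see also \cite{GMGS21}). Gao and Zhou \cite{GZ26} determined how far this agreement extends when $n\geq 3$ and $d\geq n+1$. The purpose of this note is to give a short proof of their theorem, in a slightly larger range.

\begin{theorem}\label{thm: main}
Let $n,d\geq 2$, and suppose that $d\geq n+1$ or that $d$ is even. Put $c_1:=\frac{n+1}{nd}$ for even $d$, and $c_1:=\frac{n+1}{nd-(n+1)}$ for odd $d$. Then for each $c\in(0,c_1)$ and each hypersurface $S\subset\bP^n$ of degree $d$, the pair $(\bP^n,cS)$ is a K-(semi/poly)stable log Fano pair exactly when $S$ is GIT-(semi/poly)stable.
\end{theorem}

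For $n\geq 3$ and $d\geq n+1$ this is \cite[Theorem 1.1]{GZ26}. Plane curves and quartic surfaces were treated earlier by Ascher, DeVleming and Liu \cite{ADL24, ADL23}. The number $c_1$ cannot be increased (Theorem \ref{thm: optimal}).

The proof in \cite{GZ26} shows that a K-semistable limit of pairs $(\bP^n,cS)$ still has $\bP^n$ as its ambient variety, and then appeals to K-moduli theory. The limit is controlled by normalized volumes, index one covers, a theorem of H\"oring and Peternell, and the slope semistability of the canonical extension of the orbifold tangent sheaf. Odd degrees need a separate argument, with further estimates for $(n,d)=(3,5)$ and $(4,5)$.

None of these tools is used here. We check the valuative criterion directly on $\bP^n$, as follows. Given a prime divisor $F$ over $\bP^n$, let $w$ be the monomial valuation which agrees with $\ord_F$ on linear forms. We prove in Section \ref{sec: beta} that
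$$\beta_{\bP^n,cS}(F)\ \geq\ c\cdot(\text{Hilbert--Mumford weight of $S$ with respect to $w$}),$$
with equality only if $\ord_F=w$. There are two steps. Inversion of adjunction reduces the inequality to showing that a certain pair on $\bP^n$ is klt at the general point of a \emph{non-degenerate} subvariety $Y$, that is, one lying in no hyperplane (Section \ref{sec: comparison}). The connectedness theorem shows that the non-klt locus of such a pair has no non-degenerate component (Section \ref{sec: singularity}). The parity of $d$ enters only because a form of degree $d$ has at most $\lfloor d/2\rfloor$ non-linear irreducible factors.

Several ideas are borrowed. Bases compatible with two filtrations are the basic tool of Abban and Zhuang \cite{AZ22}, and Zhuang \cite[Section 3]{Zhu21} combined them with the connectedness theorem to study destabilizing centers. Linear projections and degenerations to initial terms are classical ways to bound log canonical thresholds, see e.g.\ \cite{dFEM03}. Our $Y$ is the valuative counterpart of the image of the limiting hyperplane system in \cite{GZ26}, and the numerical condition that we meet in codimension at least two is the one obtained from slope semistability in \cite[Section 7]{GZ26}. The easy implication, from K-stability to GIT-stability, is a case of the Paul--Tian criterion (see \cite[Theorem 2.22]{ADL24}).

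\section{Preliminaries}

This section fixes notation and states the standard results that we use. Subvarieties are closed and irreducible, and $\bP^n$ itself counts as non-degenerate. Let $R_m$ be the space of forms of degree $m$ on $\bP^n$ and $N_m$ its dimension, so that $N_m=0$ for $m<0$. For a nonzero form $g$ and a prime divisor $F$ over $\bP^n$, we put $\ord_F(g):=\ord_F(\dv g)$. We always write $S=\dv f$ with $f\in R_d$.

\subsection{K-stability}

Let $(V,\Delta)$ be a log Fano pair, i.e., a projective klt pair with $L:=-K_V-\Delta$ ample. For a prime divisor $F$ over $V$ with log discrepancy $A_{V,\Delta}(F)$, put
$$S_{V,\Delta}(F):=\frac{1}{\vol(L)}\int_0^\infty\vol(L-tF)\,{\rm d}t,\qquad \beta_{V,\Delta}(F):=A_{V,\Delta}(F)-S_{V,\Delta}(F).$$
The divisor $F$ is \emph{dreamy} if the filtration by $\ord_F$ of the section ring of $L$ is finitely generated. Its Rees algebra then defines a test configuration of $(V,\Delta)$.

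\begin{theorem}[Valuative criterion]\label{thm: valuative}
A log Fano pair $(V,\Delta)$ is K-semistable if and only if $\beta_{V,\Delta}(F)\geq 0$ for every $F$. If this holds, then the pair is
\begin{enumerate}
\item K-stable if and only if no dreamy $F$ has $\beta_{V,\Delta}(F)=0$;
\item K-polystable if and only if, for every dreamy $F$ with $\beta_{V,\Delta}(F)=0$, the test configuration of $F$ is a product, or equivalently has central fiber isomorphic to $(V,\Delta)$.
\end{enumerate}
\end{theorem}

This is due to Fujita and Li \cite{Fuj19, Li17}. For the form given here see \cite[Theorems 2.8 and 3.11]{Fuj21}, and for the last equivalence see the proof of \cite[Theorem 2.2]{Zhu21}.

For any real $c\geq 0$ and any prime divisor $F$ over $\bP^n$, we set
$$\gamma:=1-\frac{cd}{n+1},\qquad \beta_c(F):=A_{\bP^n}(F)-c\cdot\ord_F(f)-\gamma\cdot S_{\bP^n}(F).$$
Since $-K_{\bP^n}-cS\equiv-\gamma K_{\bP^n}$, we have $\beta_c=\beta_{\bP^n,cS}$ whenever $(\bP^n,cS)$ is log Fano.

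\subsection{Monomial valuations and GIT-stability}

Choose coordinates $x_0,\dots,x_n$ and integers $w_0,\dots,w_n$ with $\min_i w_i=0$, and give $x_i$ the weight $w_i$. For a nonzero form $g$, let $w(g)$ be the least weight of a monomial occurring in $g$, and let $\ini_w g$ be the sum of the terms of that weight. We call $w$ a \emph{monomial valuation}; the trivial valuation $w=0$ is allowed. As $w$ is additive and $\ini_w$ is multiplicative on products, $w(\Delta)$ and $\ini_w\Delta$ make sense for any effective $\bQ$-divisor $\Delta$. Put
$$|w|:=w_0+\cdots+w_n,\qquad \mu(g,w):=\frac{\deg g}{n+1}\,|w|-w(g).$$

\begin{theorem}[Hilbert--Mumford criterion, \cite{MFK94, Kem78}]\label{thm: HM}
The hypersurface $S$ is GIT-semistable (resp.\ GIT-stable) if and only if $\mu(f,w)\geq 0$ (resp.\ $>0$) for every $w\neq 0$ in every coordinate system. A GIT-semistable $S$ is GIT-polystable if and only if $\ini_wS$ is projectively equivalent to $S$ whenever $\mu(f,w)=0$.
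\end{theorem}

\subsection{Basis type divisors}

\begin{definition}[\cite{FO18}]
For $m\geq 1$, an \emph{$m$-basis type divisor} is a $\bQ$-divisor
$$D=\frac{n+1}{mN_m}\sum_{i=1}^{N_m}\dv s_i,$$
where $s_1,\dots,s_{N_m}$ is a basis of $R_m$. Thus $\deg D=n+1$.
\end{definition}

Let $v$ be a monomial valuation or a valuation $\ord_F$. It filters $R_m$ by the subspaces $\mF_v^jR_m:=\{s\mid v(s)\geq j\}$. A basis, or the corresponding divisor $D$, is \emph{compatible with $v$} if each of these subspaces is spanned by a subset of the basis. At most $\dim\mF_v^jR_m$ members of any basis lie in $\mF_v^jR_m$. Therefore
\begin{equation}\label{eq: Sm}
v(D)\leq S_m(v):=\frac{n+1}{mN_m}\sum_{j\geq 1}\dim\mF_v^jR_m,
\end{equation}
with equality when $D$ is compatible with $v$.

\begin{lemma}\label{lem: basis}
The following statements hold.
\begin{enumerate}
\item Given two such valuations, some basis of $R_m$ is compatible with both.
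\item $\lim_{m\to\infty}S_m(\ord_F)=S_{\bP^n}(F)$.
\item $S_m(w)=|w|$ for every monomial valuation $w$.
\item $S_m(\ord_Z)\leq\frac12$ for every prime divisor $Z\subset\bP^n$ of degree $e\geq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds for any two filtrations of a finite dimensional vector space \cite[Lemma 3.1]{AZ22}. For (2) see \cite[Section 3]{BJ20}. The monomial basis is compatible with $w$, and by symmetry its divisor is $\sum_i\dv x_i$. This gives (3). For a hyperplane, (3) says that $\sum_{j\geq1}N_{m-j}=\frac{mN_m}{n+1}$. Now (4) follows from
$$\dim\mF_{\ord_Z}^jR_m=N_{m-ej}\leq\tfrac12(N_{m-2j+1}+N_{m-2j})$$
by summing over $j\geq 1$.
\end{proof}

\subsection{Non-klt loci}

We write $\Nklt(V,\Delta)$ for the closed set of points at which $(V,\Delta)$ is not klt. Only smooth $V$ will occur.

\begin{theorem}\label{thm: nklt}
Let $\Delta$ be an effective $\bQ$-divisor on a smooth variety $V$.
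\begin{enumerate}
\item {\rm (Bertini)} If $P$ is a general fiber of a smooth morphism from $V$ onto a smooth variety, then $\Nklt(P,\Delta|_P)=\Nklt(V,\Delta)\cap P$.
\item {\rm (Connectedness)} If $V=\bP^r$ and $\deg\Delta<r+1$, then $\Nklt(V,\Delta)$ is connected or empty.
\item {\rm (Inversion of adjunction)} Let $V_0\subset V$ be a smooth prime divisor which is not a component of $\Delta$. If $(V_0,\Delta|_{V_0})$ is klt at a point, then $(V,V_0+\Delta)$ is log canonical near that point.
\end{enumerate}
\end{theorem}

For (1) see \cite[Theorem 9.5.35]{Laz04}, and for (3) see \cite[Theorem 5.50]{KM98}. Part (2) is a case of the Koll\'ar--Shokurov connectedness theorem. It follows from the Nadel vanishing $H^1(\bP^r,\mJ(\Delta))=0$ of \cite[Theorem 9.4.8]{Laz04}.

\section{Singularities of basis type divisors}\label{sec: singularity}

\begin{proposition}\label{prop: degenerate}
Let $B$ be an effective $\bQ$-divisor on $\bP^n$ and let $\gamma\in(0,1]$ be rational. Assume that
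\begin{enumerate}
\item[(a)] $2\ord_Z(B)+\gamma<2$ for every prime divisor $Z\subset\bP^n$ of degree at least $2$;
\item[(b)] $\deg B+2\gamma<3$.
\end{enumerate}
Then for every $m$-basis type divisor $D$, the set $\Nklt(\bP^n,B+\gamma D)$ contains no non-degenerate subvariety.
\end{proposition}

\begin{proof}
Fix $m$ and suppose the contrary. Among all $m$-basis type divisors $D$ and all non-degenerate subvarieties $Z\subset\Nklt(\bP^n,B+\gamma D)$, choose $(D,Z)$ so that the codimension $r$ of $Z$ is minimal. Then $1\leq r\leq n-1$ and $\deg Z\geq2$. If $r=1$, then $\ord_Z(B+\gamma D)\geq1$, contrary to (a), \eqref{eq: Sm} and Lemma \ref{lem: basis}(4). Hence $r\geq2$.

Take a prime divisor $F$ over $\bP^n$ whose center contains $Z$ and which satisfies
$$A_{\bP^n}(F)\leq\ord_F(B+\gamma D).$$
Take also a linear subspace $\Lambda\cong\bP^{r-1}$ disjoint from $Z$. The multiplicity along $\Lambda$ is a monomial valuation, with $n+1-r$ weights equal to $1$ and the others equal to $0$. Using Lemma \ref{lem: basis}(1), replace $D$ by an $m$-basis type divisor compatible with both $\ord_F$ and $\mult_\Lambda$. By \eqref{eq: Sm} this does not decrease $\ord_F(D)$, so $Z$ still lies in $\Nklt(\bP^n,B+\gamma D)$. A subvariety containing $Z$ is non-degenerate, so the minimality of $r$ shows that $Z$ is an irreducible component of this set. Moreover, Lemma \ref{lem: basis}(3) gives
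$$\mult_\Lambda D=n+1-r.$$

Let $P\cong\bP^r$ be a general linear subspace containing $\Lambda$. Then $\Lambda$ is a hyperplane in $P$, and
$$\Gamma:=(B+\gamma D)|_P-\gamma(n+1-r)\Lambda$$
is an effective $\bQ$-divisor on $P$. By (b) and $\gamma\leq 1$,
$$\deg\Gamma=\deg B+r\gamma\leq\deg B+2\gamma+(r-2)<r+1.$$

Now $P\setminus\Lambda$ is a general fiber of the projection $\bP^n\setminus\Lambda\to\bP^{n-r}$. By Theorem \ref{thm: nklt}(1), the sets $\Nklt(P,\Gamma)$ and $\Nklt(\bP^n,B+\gamma D)\cap P$ agree away from $\Lambda$. The projection restricts to a finite surjection $Z\to\bP^{n-r}$ of degree $\deg Z$. Thus $P\cap Z$ consists of $\deg Z\geq 2$ distinct points outside $\Lambda$. None of them lies on another component of $\Nklt(\bP^n,B+\gamma D)$, because these components meet $Z$ in dimension less than $n-r$. So $\Nklt(P,\Gamma)$ has at least two isolated points, contrary to Theorem \ref{thm: nklt}(2).
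\end{proof}

\section{Comparison with a monomial valuation}\label{sec: comparison}

Let $F$ be a prime divisor over $\bP^n$ and $v:=\ord_F$. Choose a basis $x_0,\dots,x_n$ of $R_1$ compatible with $v$, and put $w_i:=v(x_i)$. The $x_i$ have no common zero, so we may assume $w_0=0$. We call the resulting monomial valuation $w$ the \emph{monomial part} of $v$. It agrees with $v$ on linear forms and on monomials, and so
\begin{equation}\label{eq: v>w}
v(g)\geq w(g)\quad\text{for every nonzero form $g$.}
\end{equation}
The next result bounds the difference from above.

\begin{proposition}\label{prop: comparison}
There is a non-degenerate subvariety $Y\subset\bP^n$ such that
$$v(\Delta)-w(\Delta)\leq A_{\bP^n}(F)-|w|$$
for every effective $\bQ$-divisor $\Delta$ with $Y\not\subset\Nklt(\bP^n,\ini_w\Delta)$.
\end{proposition}

\begin{proof}
Since $w_0=0$, the center of $F$ meets the chart $x_0\neq0$. We set $x_0=1$ and regard forms as elements of $K:=\bC(x_1,\dots,x_n)$. Realize $F$ as a smooth divisor on a smooth birational model $W$ of $\bP^n$, and let $E$ be the exceptional divisor of the blow-up of $W\times\bA^1_t$ along $F\times\{0\}$. The valuation $\ord_E$ of $K(t)$ satisfies
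\begin{equation}\label{eq: Gauss}
\ord_E\Big(\sum_jh_jt^j\Big)=\min_j\,\big(v(h_j)+j\big),\qquad h_j\in K.
\end{equation}
Put $y_i:=t^{-w_i}x_i$, so that $y_0=1$, and consider another model of $K(t)$:
$$U:=\Spec\bC[y_1,\dots,y_n,t],\qquad U_0:=(t=0)\subset U.$$
We identify $U_0$ with a chart of $\bP^n$ by $[1:y_1:\cdots:y_n]$. As $\ord_E(y_i)=0$ and $\ord_E(t)=1$, the divisor $E$ has a center on $U$, and this center lies in $U_0$. Let $Y$ be its closure in $\bP^n$.

Consider a nonzero linear combination
$$\ell=\sum_{i=0}^nb_iy_i=\sum_jt^{-j}\ell_j,\qquad\text{where }\ \ell_j:=\sum_{w_i=j}b_ix_i.$$
Each nonzero $\ell_j$ has $v(\ell_j)=w(\ell_j)=j$. Hence $\ord_E(\ell)=0$ by \eqref{eq: Gauss}, and $\ell$ does not vanish on $Y$. This shows that $Y$ is non-degenerate.

The form $\omega:={\rm d}x_1\wedge\cdots\wedge{\rm d}x_n$ has order $A_{\bP^n}(F)-1$ along $F$. The form $\omega\wedge\frac{{\rm d}t}{t}$ has the same order along $E$, since the blow-up contributes $1$ and the pole contributes $-1$. The sheaf $\mO_U(K_U+U_0)$ is generated by
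$${\rm d}y_1\wedge\cdots\wedge{\rm d}y_n\wedge\frac{{\rm d}t}{t}=t^{-|w|}\,\omega\wedge\frac{{\rm d}t}{t}.$$
Therefore $A_{U,U_0}(E)=A_{\bP^n}(F)-|w|$.

For a nonzero form $g$, the function $\tilde g:=t^{-w(g)}g$ is regular on $U$, restricts to $\ini_wg$ on $U_0$, and has order $v(g)-w(g)$ along $E$. Write $\Delta=\sum_k a_k\dv g_k$ with $a_k>0$, and put $\tilde\Delta:=\sum_k a_k\dv\tilde g_k$ on $U$. Then $\tilde\Delta|_{U_0}=(\ini_w\Delta)|_{U_0}$ and
$$A_{U,U_0+\tilde\Delta}(E)=A_{\bP^n}(F)-|w|-\big(v(\Delta)-w(\Delta)\big).$$
If $Y\not\subset\Nklt(\bP^n,\ini_w\Delta)$, then by Theorem \ref{thm: nklt}(3) the pair $(U,U_0+\tilde\Delta)$ is log canonical near a general point of the center of $E$. So this log discrepancy is non-negative.
\end{proof}

\section{Lower bound of \texorpdfstring{$\beta_c(F)$}{beta}}\label{sec: beta}

From now on $n$, $d$ and $c_1$ are as in Theorem \ref{thm: main}. In both parities we have
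\begin{equation}\label{eq: c1}
\frac1{c_1}=2\Big\lfloor\frac d2\Big\rfloor-\frac d{n+1}\ \geq\ d-\frac{2d}{n+1}.
\end{equation}
The inequality is exactly the assumption that $d$ is even or $d\geq n+1$. Its right side is at least $\frac d{n+1}$, so $0<\gamma\leq1$ for $0\leq c<c_1$.

\begin{theorem}\label{thm: beta}
Let $S=\dv f$ be any hypersurface of degree $d$, and let $0\leq c\leq c_1$ be real. Let $F$ be a prime divisor over $\bP^n$, and let $w$ be the monomial part of $v=\ord_F$. Then for every non-constant form $g$,
$$\beta_c(F)\ \geq\ c\cdot\mu(f,w)+\Big(1-\frac c{c_1}\Big)\cdot\frac{v(g)-w(g)}{\deg g}.$$
\end{theorem}

\begin{proof}
Both sides are continuous in $c$, so we may assume that $c$ is rational and $c<c_1$. Take a rational number $0<\epsilon<1-\frac c{c_1}$ and put
$$B:=cS+\frac{\epsilon}{\deg g}\dv g,\qquad B_0:=\ini_wB.$$
A prime divisor $Z$ of degree at least $2$ occurs at most $\lfloor d/2\rfloor$ times in $\ini_wS$, and at most $\frac12\deg g$ times in $\dv(\ini_wg)$. Thus \eqref{eq: c1} gives
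\begin{align*}
2\ord_Z(B_0)+\gamma&\leq 1+c\Big(2\Big\lfloor\frac d2\Big\rfloor-\frac{d}{n+1}\Big)+\epsilon=1+\frac c{c_1}+\epsilon<2,\\
\deg B_0+2\gamma&=2+c\Big(d-\frac{2d}{n+1}\Big)+\epsilon\leq2+\frac c{c_1}+\epsilon<3.
\end{align*}
These are conditions (a) and (b) of Proposition \ref{prop: degenerate} for $B_0$ and $\gamma$.

Let $D$ be an $m$-basis type divisor compatible with both $v$ and $w$. The initial forms of a basis compatible with $w$ make up a basis of $\bigoplus_j\mF_w^jR_m/\mF_w^{j+1}R_m=R_m$. Hence $D_0:=\ini_wD$ is again an $m$-basis type divisor. By Proposition \ref{prop: degenerate}, $\Nklt(\bP^n,B_0+\gamma D_0)$ contains no non-degenerate subvariety. So Proposition \ref{prop: comparison} applies to $\Delta=B+\gamma D$. Since $v(D)=S_m(v)$ and $w(D)=|w|$, it reads
$$c\big(v(f)-w(f)\big)+\epsilon\cdot\frac{v(g)-w(g)}{\deg g}+\gamma\big(S_m(v)-|w|\big)\leq A_{\bP^n}(F)-|w|.$$
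Let $m\to\infty$ and $\epsilon\to1-\frac c{c_1}$. The result follows because $(1-\gamma)|w|-c\cdot w(f)=c\cdot\mu(f,w)$.
\end{proof}

\section{The optimal threshold}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We first record what the valuative criterion says about a monomial valuation $w\neq0$. After rescaling, the weights have no common factor. Then $w=\ord_F$ for the divisor $F$ of a weighted blow-up. We have $A_{\bP^n}(F)=|w|$, and $S_{\bP^n}(F)=|w|$ by Lemma \ref{lem: basis}. Hence
\begin{equation}\label{eq: monomial}
\beta_c(F)=c\cdot\mu(f,w).
\end{equation}
The Rees algebra of $w$ is the polynomial ring $\bC[t,t^{-w_0}x_0,\dots,t^{-w_n}x_n]$. So $F$ is dreamy, and its test configuration has central fiber $(\bP^n,c\cdot\ini_wS)$. Comparing Theorems \ref{thm: valuative} and \ref{thm: HM} by means of \eqref{eq: monomial}, we see that K-(semi/poly)stability of $(\bP^n,cS)$ implies GIT-(semi/poly)stability of $S$.

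Conversely, let $S$ be GIT-semistable and let $F$ be any prime divisor over $\bP^n$. By Theorem \ref{thm: HM} and \eqref{eq: v>w}, both terms on the right side of Theorem \ref{thm: beta} are non-negative. Thus $\beta_c(F)\geq0$, and in particular $A_{\bP^n,cS}(F)\geq\gamma\cdot S_{\bP^n}(F)>0$. As $\gamma>0$, the pair $(\bP^n,cS)$ is log Fano and K-semistable.

If $\beta_c(F)=0$, then both terms vanish for every $g$. Since $0<c<c_1$, this means that $\ord_F$ equals its monomial part $w$ and that $\mu(f,w)=0$. In particular $w\neq0$. If $S$ is GIT-stable, no such $w$ exists, and the pair is K-stable. If $S$ is GIT-polystable, then $(\bP^n,c\cdot\ini_wS)\cong(\bP^n,cS)$ for every such $w$, and the pair is K-polystable.
\end{proof}

The same proof applies to irrational $c$, with the conditions of Theorem \ref{thm: valuative} as the definition of stability. Sharpness is shown by the example used in \cite{ADL24, GZ26}, which we verify directly.

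\begin{theorem}\label{thm: optimal}
There is a GIT-semistable hypersurface $S$ of degree $d$ such that $(\bP^n,cS)$ is not a K-semistable log Fano pair for any $c>c_1$.
\end{theorem}

\begin{proof}
Let $Q=\dv q$ be a smooth quadric and $\dv\ell$ a hyperplane not tangent to $Q$. Take $f=q^{d/2}$ for even $d$, and $f=q^{(d-1)/2}\ell$ for odd $d$. In any coordinates, let $M$ be the symmetric matrix of $q$ and $b$ the column of coefficients of $\ell$. Then
$$\det M\neq0,\qquad\det\begin{pmatrix}M&b\\ b^T&0\end{pmatrix}\neq0.$$
Picking a nonzero term in the expansion of each determinant, we find that for all weights
$$(n+1)\,w(q)\leq2|w|,\qquad n\,w(q)+2\,w(\ell)\leq2|w|.$$
In other words, $\mu(q,w)\geq0$ and $\mu(q^n\ell^2,w)\geq0$. For even $d$ we get $\mu(f,w)=\frac d2\mu(q,w)\geq 0$. For odd $d\geq n+1$ we get
$$\mu(f,w)=\frac{d-n-1}2\,\mu(q,w)+\frac12\,\mu(q^n\ell^2,w)\geq0.$$
So $S$ is GIT-semistable. On the other hand $S_{\bP^n}(Q)=\frac12$, and therefore
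$$\beta_c(Q)=1-c\Big\lfloor\frac d2\Big\rfloor-\frac\gamma2=\frac12\Big(1-\frac c{c_1}\Big),$$
which is negative for $c>c_1$.
\end{proof}

\begin{remark}
The statements about limits in \cite[Section 8]{GZ26} can be recovered from the above. Let $c\in(0,c_1)$ be rational, and let $(\mX,c\mD)\to(0\in C)$ be a $\bQ$-Gorenstein family of K-semistable log Fano pairs whose fibers over $t\neq0$ are pairs $(\bP^n,cS_t)$ with $\deg S_t=d$. The $S_t$ are GIT-semistable by Theorem \ref{thm: main}. After a finite base change, semistable reduction in GIT gives a second filling of the punctured family, by a GIT-polystable hypersurface $S_0$. The pair $(\bP^n,cS_0)$ is K-polystable. Two K-semistable fillings admit a common K-semistable special degeneration \cite[Theorem 1.1]{BX19}, so $\mX_0$ degenerates to $\bP^n$. As $\bP^n$ is rigid, $\mX_0\cong\bP^n$.

For $c=c_1$ and $n\geq3$ we still have $\gamma>0$, and the example of Theorem \ref{thm: optimal} is K-semistable by Theorem \ref{thm: beta}. Since $\beta_{c_1}(Q)=0$, the test configuration of $Q$ has K-semistable central fiber \cite[Lemma 3.1]{LWX21}. Its ambient variety is the singular cone $(q=0)\subset\bP(1^{n+1},2)$. Thus $c_1$ is the first wall.
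\end{remark}

\begin{remark}
The closing remark of \cite{GZ26} asks for the thresholds in degrees $d\leq n$. Theorems \ref{thm: main} and \ref{thm: optimal} answer this for even $d$. For odd $d\leq n$, our proof goes through with $1/c_1$ replaced by the right side of \eqref{eq: c1}, and gives the equivalence for $0<c<\frac{n+1}{(n-1)d}$. This last bound is not sharp in general: for cubic threefolds it equals $\frac59$, while the threshold recorded in \cite{GZ26} is $\frac56$.
\end{remark}

\end{document}
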